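\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\eps\varepsilon

\begin{document}

\title{Reconstructing random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{$r$-reconstructible} if it is determined up to isomorphism by the multiset of its unlabelled rooted balls of radius $r$. Mossel and Ross asked when a random graph has this property. We answer this question for the random geometric graph on $n$ points of a $d$-dimensional torus, for every fixed $d\ge2$ and $r\ge1$: the threshold occurs when the average degree has order $n^{1/(2(d+2)r-3)}$. In particular, no fixed radius suffices when the average degree is polylogarithmic. In the plane, the threshold for radius one is $n^{1/5}$, contrary to an earlier claim that any polynomial average degree is enough.
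\end{abstract}

\maketitle

\section{Introduction}
How much of a discrete structure can be recovered from an unordered list of its pieces? The best known question of this kind is the reconstruction conjecture of Kelly and Ulam~\cite{kelly,ulam}, in which the pieces are the vertex-deleted subgraphs of a graph. For a random structure, far less information is usually needed; Bollob\'as~\cite{bollobas}, for instance, showed that three such subgraphs determine almost every graph.

Mossel and Ross~\cite{MR} proposed that the pieces should be local, as they are in the shotgun sequencing of DNA. In this paper we solve their problem for random geometric graphs, and we start with the necessary definitions.

For a vertex $z$ of a graph $G$, the \emph{$r$-ball} of $z$ is the subgraph induced by the vertices at graph distance at most $r$ from $z$, rooted at $z$. The \emph{$r$-deck} of $G$ is the multiset of the isomorphism types of its $r$-balls, and $G$ is \emph{$r$-reconstructible} if every graph with the same $r$-deck is isomorphic to $G$.

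Fix $d\ge2$. The \emph{random geometric graph} $G_d(n,\lambda)$ has as its vertices $n$ independent uniform points of the torus $\R^d/L\Z^d$, where $L^d=n/\lambda$, and two vertices are adjacent if they are at distance at most $1$; see~\cite{penrose} for background. Its average degree has order $\lambda$. After rescaling, this is the usual model on the unit torus with connection radius $(\lambda/n)^{1/d}$. We assume throughout that $\lambda\ge1$ and $L\ge100r$. The deck records abstract graphs only, and not the positions of their vertices.

\begin{problem}\label{prob}
For which $\lambda=\lambda(n)$ is $G_d(n,\lambda)$ $r$-reconstructible with high probability?
\end{problem}

Much is known about the corresponding problem for the binomial random graph. Following work of Gaudio and Mossel~\cite{GM}, Huang and Tikhomirov~\cite{HT} showed that the critical average degree for $r=1$ is $n^{1/2}$ up to logarithmic factors. For $r=2$ it is $n^{1/4}$ up to logarithmic factors, from below by Johnston, Kronenberg, Roberts and Scott~\cite{JKRS} and from above by Chen~\cite{chen}. For $r\ge3$ it is polylogarithmic~\cite{JKRS}. Sparse and regular random graphs are treated in~\cite{DJM,MS}. To our knowledge, the only earlier work on Problem~\ref{prob} is that of Adhikari and Chakraborty~\cite{AC}, discussed below, and no threshold was known for any $d\ge2$ and $r\ge1$. We determine all of these thresholds.

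\begin{theorem}\label{main}
Fix $d\ge2$ and $r\ge1$, and let $\kappa=2(d+2)r-3$. As $n\to\infty$, we have
\[
\P\bigl(G_d(n,\lambda)\text{ is $r$-reconstructible}\bigr)\to
\begin{cases}
1&\text{if }\lambda/n^{1/\kappa}\to\infty,\text{ and}\\
0&\text{if }\lambda/n^{1/\kappa}\to0.
\end{cases}
\]
\end{theorem}

In the plane, the thresholds for $r=1,2,3,\dots$ are therefore $n^{1/5},n^{1/13},n^{1/21},\dots$. Geometric graphs are thus easier to reconstruct than binomial ones when $r\le2$, but harder for every $r\ge3$.

The $0$-statement comes from an explicit local obstruction, a ladder whose rungs are pairs of nearly coincident points. The `twist' that it hides is reminiscent of the construction of Cai, F\"urer and Immerman~\cite{CFI}.

The $1$-statement adapts the method used by Balister, Bollob\'as and Narayanan~\cite{BBN} to reconstruct random jigsaws. There, as here, a union bound over all false assemblies of a neighbourhood is too wasteful. They instead sum over \emph{templates}, which record only one connected contour along which an assembly fails to be rigid. The probability of a template is controlled by a \emph{constraint graph}, a device due to Bordenave, Feige and Mossel~\cite{BFM}. We use this idea twice. First, we replace an isomorphism between two neighbourhoods by a template of bounded size, whose constraint graph is much larger than the template itself. This shows that a false assembly moves each vertex by only a tiny distance. Second, we split the remaining errors into connected contours, and show that short contours can be undone while long ones do not occur. We also use the observation of Gaudio and Mossel~\cite{GM} that the common neighbourhood of an edge is visible from both of its ends.

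We expect the ladder to be the only obstruction at the threshold, which suggests the following.

\begin{conjecture}\label{conj}
There is a constant $\mu=\mu(d,r)>0$ such that if $\lambda/n^{1/\kappa}\to c\in(0,\infty)$, then $G_d(n,\lambda)$ is $r$-reconstructible with probability tending to $\exp(-\mu c^{-\kappa})$.
\end{conjecture}

Section~\ref{s:prelim} collects notation and some basic estimates, and Section~\ref{s:zero} contains the proof of the $0$-statement. In Section~\ref{s:locate} we show that the deck locates every vertex approximately, and in Section~\ref{s:one} we deduce the $1$-statement. Section~\ref{s:conc} lists some open problems.

\begin{remark}
The abstract of the preprint~\cite{AC} asserts that, in the plane, radius one suffices whenever $\lambda=n^{1-\alpha}$ with $0<\alpha<1$. With the standard definition of reconstruction used here, Theorem~\ref{main} shows that this is true for $\alpha<4/5$ and false for $\alpha>4/5$. The counterexample, in Section~\ref{s:zero}, is elementary and independent of the rest of the paper. We use no result of~\cite{AC}.
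\end{remark}

\section{Preliminaries}\label{s:prelim}
We write $G=G_d(n,\lambda)$, and we let $V$ be its vertex set and $N[u]$ the closed neighbourhood of a vertex $u$. We write $B(x,t)$ for the closed metric ball of radius $t$ about a point $x$, and $B(x)$ and $S(x)$ for the unit ball and unit sphere. `Distance' means metric distance unless we say `graph distance'. Since $L\ge100r$, all our local configurations may be regarded as lying in $\R^d$. Constants, including implied ones, may depend on $d$ and $r$. We use the Mecke formula for Poisson processes (see~\cite{LP}) without comment.

\begin{proposition}\label{p:crescent}
For each $0<t\le1$ there is a $c(t)>0$ such that if $S(x)$ passes within distance $t/2$ of $y$, then for every $x'$ we have
\[
\vol\bigl(B(y,t)\cap(B(x)\triangle B(x'))\bigr)\ge c(t)\min\{1,|x-x'|\}.
\]
\end{proposition}
\begin{proof}
By passing to a ball of half the radius, we may assume that $y\in S(x)$. Let $g=x'-x$. As $g\to0$, the volume is $o(|g|)$ plus the integral of $|\ip{g}{\nu}|$ over the cap $S(x)\cap B(y,t)$, where $\nu$ is the unit normal. This integral is $\Omega(|g|)$, since the normals to a cap span $\R^d$. For $g\ne0$, the volume is a positive continuous function of $g$, and it is constant for $|g|\ge4$.
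\end{proof}

The next fact is standard.

\begin{proposition}\label{p:nested}
Let $H$ be a bipartite graph with classes $C$ and $D$ and with no induced matching of size two. Then the neighbourhoods of the vertices of $C$ are nested, and no other bipartite graph with these classes gives every vertex the same degree as $H$.
\end{proposition}
\begin{proof}
Two incomparable neighbourhoods give an induced matching of size two. A second graph with the same degrees would give a cycle alternating between edges and non-edges of $H$, and the neighbourhoods of the vertices of $C$ would decrease strictly all the way around this cycle.
\end{proof}

When proving the $1$-statement, we shall work at the two scales
\[
\delta=\lambda^{-1+\eta}\quad\text{and}\quad\eps=\lambda^{-1+2\eta},\qquad\text{where }\eta=\frac1{1000dr}.
\]
Note that $\delta=o(\eps)$ and $\lambda\eps^d\le\lambda^{-9/10}$. A \emph{cluster} is a component of the graph on $V$ that joins vertices at distance at most $\eps$. A vertex is \emph{solitary} if it is the only vertex of its cluster.

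\begin{proposition}\label{p:typical}
There is a constant $M$ such that if $\lambda\ge n^{1/\kappa}$, then with high probability the following hold.
\begin{enumerate}[\upshape(A)]
\item Every cluster has at most $M$ vertices.
\item Every set of volume at least $\delta$ of the form $(B_1\cap B_2)\setminus B_3$, where the $B_i$ are balls of radius at most $1$, contains at least $\lambda^\eta/4$ solitary vertices.
\end{enumerate}
\end{proposition}
\begin{proof}
The expected number of trees with $M$ edges, all of length at most $\eps$, is $O(n(\lambda\eps^d)^M)$. This is $o(1)$ for large $M$, which gives (A).

By rounding centres and radii to a grid of mesh $n^{-2}$, we find a fixed family of $n^{O(1)}$ sets of volume $\delta/2$ such that each set in (B) contains one of them. Let $R$ be in this family. By the Chernoff bound, $R$ contains at least $\lambda^\eta/3$ vertices except with probability $\exp(-\Omega(\lambda^\eta))$. If $2m$ of them are not solitary, then there is a forest with between $m$ and $2m$ edges, all of length at most $\eps$, each of whose components has an edge and meets $R$. For constant $m$, the expected number of such forests is $O((\lambda\delta\cdot\lambda\eps^d)^m)=O(\lambda^{-m/2})$. Taking $m$ large, a union bound gives (B).
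\end{proof}

By (A), clusters have diameter at most $M\eps=o(1)$, so they are cliques. Property (B) has two further consequences.
\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item Fix $0<t\le 1$. If $S(x)$ passes within distance $t/2$ of $y$, and $B(x)$ and $B(x')$ contain the same solitary vertices of $B(y,t)$, then $|x-x'|=O(\delta)$, with a constant depending on $t$.
\item For each integer $1\le m\le r$, vertices at distance at most $m-1/8$ are at graph distance at most $m$.
\end{enumerate}
Here (C) follows from Proposition~\ref{p:crescent}. For (D), cut the segment between the two vertices into $m$ equal parts and pick a vertex within distance $1/(100r)$ of each point of division.

\section{Proof of the $0$-statement}\label{s:zero}
Let $k=2r-1$. A \emph{ladder} consists of distinct vertices $u_0,u_0',\dots,u_k,u_k'$, $p$ and $q$ with the following properties; see Figure~\ref{f:ladder}.
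\begin{enumerate}[(i)]
\item The edges among $u_0,u_0',\dots,u_k,u_k'$ are precisely the pairs $u_iu_i'$, $u_{i-1}u_i$ and $u_{i-1}'u_i'$.
\item For each $i$, every vertex outside $\{u_0,u_0',\dots,u_k,u_k'\}$ is adjacent to both or neither of $u_i$ and $u_i'$, with two exceptions: $p$ is adjacent to $u_0$ but not $u_0'$, and $q$ is adjacent to $u_k$ but not $u_k'$.
\item We have $|u_i-u_i'|\le1/(100r)$ for each $i$, and $|p-q|\ge2r+1/2$.
\end{enumerate}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0,0)--(6,0) (0,0.6)--(6,0.6);
\foreach \i in {0,1,2,3}{
 \draw[thick] (2*\i,0)--(2*\i,0.6);
 \fill (2*\i,0) circle (2pt) node[below] {$u_{\i}$};
 \fill (2*\i,0.6) circle (2pt) node[above] {$u'_{\i}$};}
\draw[thick] (-2,-0.2)--(0,0) (6,0)--(8,-0.2);
\draw[thick,dashed] (6,0.6)--(8,-0.2);
\fill (-2,-0.2) circle (2pt) node[below] {$p$};
\fill (8,-0.2) circle (2pt) node[below] {$q$};
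\end{tikzpicture}
\end{center}
\caption{A ladder for $r=2$. Replacing $qu_3$ by $qu_3'$ changes the graph but not its $2$-deck.}\label{f:ladder}
\end{figure}

\begin{lemma}\label{l:ladder}
If $G$ contains a ladder, then $G$ is not $r$-reconstructible.
\end{lemma}
\begin{proof}
Let $G_0=G-pu_0-qu_k$. The permutation $\sigma$ that exchanges $u_i$ with $u_i'$ for every $i$, and fixes all other vertices, is an automorphism of $G_0$. Let $G'=G_0+pu_0+qu_k'$, and note that all edges of $G$ and $G'$ have length at most $1+1/(100r)$.

Let $Z$ consist of the vertices within distance $r+1/5$ of $q$, together with their images under $\sigma$. If $z\notin Z$, then the $r$-balls of $z$ in $G$ and $G'$ avoid $q$, so they coincide. If $z\in Z$, then the $r$-ball of $z$ in $G$ and that of $\sigma(z)$ in $G'$ avoid $p$, so $\sigma$ is an isomorphism between them. Hence $G$ and $G'$ have the same $r$-deck.

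To see that $G\not\cong G'$, we count walks of length $k+2=2r+1$. Call the edges outside $G_0$ \emph{special}. Since $G_0+qu_k\cong G_0+qu_k'$, the two graphs have equally many walks that miss at least one special edge. By (iii), a walk using both special edges has $p$ and $q$ as its ends, and its first and last steps are special. It therefore suffices to compare the walks of length $k$ in $G_0$ from $u_0$ to $u_k$ with those from $u_0$ to $u_k'$. Those that visit a fixed point of $\sigma$ are paired off by applying $\sigma$ after the first such visit. By (i), the only remaining walk is $u_0u_1\dots u_k$. So $G$ has more walks of length $k+2$ than $G'$.
\end{proof}

\begin{lemma}\label{l:cube}
With probability $\Omega(\lambda^{1-\kappa})$, a Poisson process of intensity $\lambda\ge1$ in a cube of side $20r$ contains a ladder whose vertices are all at distance more than $1$ from the boundary of the cube.
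\end{lemma}
\begin{proof}
Let $\theta=10^{-4}r^{-2}$ and $\ell=c_0/\lambda$, where $c_0>0$ is a sufficiently small constant, and let $e_1,e_2$ be orthogonal unit vectors. Given points $u_0,u_0',\dots,u_k,u_k'$, put
\[
a_i=u_i'-u_i,\qquad A_i=|a_i|^2,\qquad f_i=u_{i+1}-u_i,\qquad g_i=a_{i+1}-a_i.
\]
Let $\mathcal X$ be the set of tuples for which $u_0$ is within distance $1$ of the centre of the cube, $|a_0-\ell e_2|\le\theta\ell$, and for $0\le i<k$,
\begin{gather*}
|f_i-e_1|\le\frac1{100r},\qquad 1-\frac{A_i}{10}\le|f_i|^2\le1-\frac{A_i}{20},\qquad|\ip{f_i}{a_i}|\le\frac{A_i}{10},\\
|g_i|\le\theta|a_i|,\qquad|\ip{f_i}{g_i}|\le\frac{A_i}{100}.
\end{gather*}
Expanding the squares shows that $|f_i|$ and $|f_i+g_i|$ are at most $1$, while $|f_i-a_i|$ and $|f_i+a_i+g_i|$ exceed $1$. These are the four distances between $\{u_i,u_i'\}$ and $\{u_{i+1},u_{i+1}'\}$, so (i) holds.

For these tuples we have $|a_i-\ell e_2|\le4r\theta\ell$, so $a_i$ is almost perpendicular to $e_1$. Hence, given $a_i$, the permitted values of $f_i$ have volume $\Omega(\ell^3)$. Given also $f_i$, the permitted values of $g_i$ have volume $\Omega(\ell^{d+1})$. As $\kappa=d-1+(d+2)k$, it follows that
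\[
m:=\lambda^{2k+2}\vol(\mathcal X)=\Omega\bigl(\lambda^{2k+2}\ell^{d+(d+4)k}\bigr)=\Omega(\lambda^{1-\kappa}).
\]

Call a tuple in $\mathcal X$ of points of the process \emph{good} if the union of the sets $B(u_i)\triangle B(u_i')$, $B(u_i,2\ell)$ and $B(u_i',2\ell)$ contains exactly two further points, namely
\begin{align*}
p&\in(B(u_0)\setminus B(u_0'))\cap B(u_0-e_1,1/10)\quad\text{and}\\
q&\in(B(u_k)\setminus B(u_k'))\cap B(u_k+e_1,1/10).
\end{align*}
A good tuple gives a ladder of the required kind. The union has volume $O(\ell)$ and the two displayed sets have volume $\Omega(\ell)$. So the number $X$ of good tuples satisfies $\E X=\Theta(m)$.

In a good tuple, each point determines its partner, and each pair $\{u_i,u_i'\}$ determines the neighbouring pairs. Distinct good tuples are therefore disjoint, whence $\E[X(X-1)]\le m^2$. By the Cauchy--Schwarz inequality, $\P(X>0)=\Omega(\min\{1,m\})=\Omega(\lambda^{1-\kappa})$.
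\end{proof}

\begin{proof}[Proof of the $0$-statement in Theorem~\ref{main}]
Let $\omega=n\lambda^{-\kappa}$, so that $\omega\to\infty$. Choose $\Theta(\omega^{-1/2}n/\lambda)$ disjoint cubes of side $20r$. They cover a proportion $O(\omega^{-1/2})$ of the torus, so the restriction of $V$ to their union is within total variation distance $O(\omega^{-1/2})$ of a Poisson process of intensity $\lambda$. A ladder as in Lemma~\ref{l:cube} remains a ladder whatever happens outside its cube. Hence the probability that $G$ has no ladder is at most $\exp(-\Omega(\omega^{1/2}))+O(\omega^{-1/2})$, and the result follows from Lemma~\ref{l:ladder}.
\end{proof}

\section{Locating vertices approximately}\label{s:locate}
In this section we assume that $\lambda\ge n^{1/\kappa}$. Any graph with the same $r$-deck as $G$ can be relabelled so that its vertex set is $V$ and, for each $z\in V$, there is an isomorphism $\varphi_z$ from the $r$-ball of $z$ in $G$ to the $r$-ball of $z$ in the new graph $G'$, with $\varphi_z(z)=z$. We call $(G',(\varphi_z)_{z\in V})$ an \emph{assembly}. Our aim is to prove the following.

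\begin{lemma}\label{l:locate}
With high probability, in every assembly, each $\varphi_z$ maps every vertex in its domain into the cluster of that vertex.
\end{lemma}

\subsection{Constraint graphs}
An isomorphism will force certain pairs of regions to contain equally many vertices. The next estimate is a continuous analogue of the constraint graph bound in~\cite{BFM,BBN}.

\begin{proposition}\label{p:constraint}
Let $(R_\iota)_{\iota\in I}$ and $(R'_\iota)_{\iota\in I}$ be finite families, each consisting of pairwise disjoint measurable subsets of the torus, and let $(m_\iota)_{\iota\in I}$ be integers. Suppose that $\vol(R_\iota\setminus R'_\iota)\ge\zeta$ for at least $h$ indices $\iota$, where $\lambda\zeta\ge|I|$. Then a Poisson process $\Pi$ of intensity $\lambda$ satisfies
\[
\P\bigl(|\Pi\cap R_\iota|-|\Pi\cap R'_\iota|=m_\iota\text{ for all }\iota\in I\bigr)\le(\lambda\zeta/|I|)^{-h/4}.
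\]
\end{proposition}
\begin{proof}
Add an index $*$, and choose $R_*$ and $R'_*$ so that both families partition the torus. The given equations imply a similar equation for $*$. The variables $X_{\iota\iota'}=|\Pi\cap R_\iota\cap R'_{\iota'}|$ with $\iota\ne\iota'$ are independent, and $X_{\iota\iota'}$ appears only in the equations for $\iota$ and $\iota'$.

The \emph{constraint graph} is the multigraph on $I\cup\{*\}$ with an edge $\iota\iota'$ for each variable $X_{\iota\iota'}$ of mean at least $\lambda\zeta/|I|$. It has at least $h$ non-isolated vertices, so it contains a forest with at least $h/2$ edges. Condition on all the variables outside this forest. By removing leaves one at a time, we see that the equations determine the remaining variables. The bound follows because a Poisson variable of mean $m$ takes any given value with probability at most $m^{-1/2}$.
\end{proof}

\subsection{Templates}
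The \emph{lens} of two distinct points $v$ and $x$ at distance at most $1$ is $\Lambda(v,x)=B(v)\cap B(x)$. To each such pair we attach, measurably, an origin and orthogonal unit vectors $e_1,e_2$ such that $v=-he_1$ and $x=he_1$ with $0<h\le1/2$. In these coordinates, the lens always contains $B(e_2/2,1/4)$ and $B(-e_2/2,1/4)$.

Let $s$ be a large constant, and let $\tau>0$ be a constant that is sufficiently small in terms of $s$. Put $o=-e_2/2$ and $e=\cos(1/10)e_2+\sin(1/10)e_1$, and for $1\le i,j\le s$, let
\[
a_i^\circ=o+(1+i\tau)e_2\qquad\text{and}\qquad b_j^\circ=o+(1+j\tau)e.
\]
Finally, let $t=\tau/100$. A \emph{template} consists of two edges $vx$ and $wy$ of $G$ and vertices $a_i,a_i',b_j,b_j'$ for $1\le i,j\le s$ such that, in the coordinates of $(v,x)$,
\[
|a_i-a_i^\circ|\le t,\qquad|b_j-b_j^\circ|\le t\qquad\text{and}\qquad|a_i-a_i'|>\delta
\]
for all $i$ and $j$.

For $\iota\in\{0,1\}^{2s}$, let $R_\iota$ be the set of points of $\Lambda(v,x)$ whose pattern of membership in $B(a_1),\dots,B(a_s),B(b_1),\dots,B(b_s)$ is $\iota$. Define $R'_\iota$ in the same way from $\Lambda(w,y)$ and the primed vertices. The template is \emph{feasible} if $|V\cap R_\iota|=|V\cap R'_\iota|$ for every $\iota$.

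A template has only $O(s)$ vertices, but we now show that it imposes $\Omega(s^2)$ independent constraints.

\begin{proposition}\label{p:template}
If $s$ is large enough, then with high probability no template is feasible.
\end{proposition}
\begin{proof}
Within distance $O(s\tau)$ of $o$, the spheres $S(a_i^\circ)$ and $S(b_j^\circ)$ lie within $O(s^2\tau^2)$ of the hyperplanes $\ip{z-o}{e_2}=i\tau$ and $\ip{z-o}{e}=j\tau$, which form a grid. Hence, in any template, for $1\le i\le s$ and $1\le j<s$ there is a ball $D_{ij}\subset\Lambda(v,x)$ of radius $\tau/10$, centred on $S(a_i)$, that lies
\begin{itemize}
\item inside $B(a_{i'})$ for $i'<i$ and outside it for $i'>i$, and
\item inside $B(b_{j'})$ for $j'\le j$ and outside it for $j'>j$.
\end{itemize}
Each $D_{ij}$ meets two of the sets $R_\iota$, and each $R_\iota$ meets at most two of the $D_{ij}$.

By Proposition~\ref{p:crescent}, the set $D_{ij}\cap(B(a_i)\triangle B(a_i'))$ has volume $\Omega(\delta)$. No point of this set lies in $R_\iota\cap R'_\iota$ for any $\iota$. So $\vol(R_\iota\setminus R'_\iota)=\Omega(\delta)$ for at least $s(s-1)/2$ indices $\iota$.

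Now replace $V$ by a Poisson process of intensity $\lambda$. Given the positions of its at most $4s+4$ vertices, a template is feasible with probability $O(\lambda^{-\eta s(s-1)/8})$, by Proposition~\ref{p:constraint}; the integers $m_\iota$ account for the vertices of the template itself. The Poisson process has exactly $n$ points with probability $\Omega(n^{-1/2})$. So the probability that $G$ has a feasible template is
\[
O\bigl(n^{4s+9/2}\lambda^{-\eta s(s-1)/8}\bigr),
\]
which is $o(1)$ for large $s$, as $\lambda\ge n^{1/\kappa}$.
\end{proof}

\subsection{Lenses}
For the rest of this section, we assume that (A)--(D) hold and that no template is feasible. For an edge $vx$, let $G_{vx}$ be the subgraph induced by $N[v]\cap N[x]=V\cap\Lambda(v,x)$.

\begin{proposition}\label{p:lens}
There is a constant $C$ such that if $vx$ and $wy$ are edges with $G_{vx}\cong G_{wy}$, then, after possibly exchanging $w$ and $y$, we have $|v-w|\le C\delta$ and $|x-y|\le C\delta$.
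\end{proposition}
\begin{proof}
It is enough to show that $v$ is within $O(\delta)$ of $w$ or $y$. By symmetry, each of the four vertices is then close to a vertex of the other edge, and a bipartite graph on $2+2$ vertices with no isolated vertex has a perfect matching.

Let $\psi\colon G_{vx}\to G_{wy}$ be an isomorphism, and write $\Lambda=\Lambda(v,x)$ and $\Lambda'=\Lambda(w,y)$. By (B), each ball $B(b_j^\circ,t)$ contains a vertex $b_j$. If each ball $B(a_i^\circ,t)$ contained a vertex $a_i$ that $\psi$ moves by more than $\delta$, then these vertices and their images would form a feasible template. So for some $q\in\{a_1^\circ,\dots,a_s^\circ\}$, the map $\psi$ moves every vertex of $B(q,t)$ by at most $\delta$. In particular, it fixes all the solitary vertices of $B(q,t)$.

Let $z$ be a solitary vertex within distance $t/2$ of $S(q)$. If $z\in\Lambda$, then $B(z)$ and $B(\psi(z))$ contain the same solitary vertices of $B(q,t)$. By (C), we have $|z-\psi(z)|=O(\delta)$, so $\psi(z)=z$ and $z\in\Lambda'$. The same argument applies to $\psi^{-1}$. Thus no solitary vertex within distance $t/2$ of $S(q)$ lies in $\Lambda\triangle\Lambda'$.

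We have $v=-he_1$ with $h\le1/2$, and $q=h'e_2$ with $0.5\le h'\le0.51$. Writing $\Delta=|q-v|$, the spheres $S(q)$ and $S(v)$ meet at a point $p$ with
\[
\ip{p}{e_1}=-\frac h2+\frac{h'}{\Delta}\sqrt{1-\frac{\Delta^2}4}>\frac13.
\]
All points of $B(p,t/2)$ are closer to $x$ than to $v$, so $\Lambda$ coincides with $B(v)$ on this ball. A spherical cap of fixed size is not contained in an arbitrarily thin slab. Hence $B(p,t/2)$ contains a ball $D$ of constant radius, centred on $S(v)$, that misses the hyperplane bisecting $wy$. On $D$, the lens $\Lambda'$ coincides with one of $B(w)$ and $B(y)$, say $B(w)$. Then $B(v)$ and $B(w)$ contain the same solitary vertices of $D$, and (C) gives $|v-w|=O(\delta)$.
\end{proof}

\subsection{Proof of the main lemma}
\begin{proof}[Proof of Lemma~\ref{l:locate}]
Fix an assembly. We first show that
\begin{equation}\label{e:near}
|\varphi_v(x)-x|\le\eps\quad\text{for every edge $vx$ of $G$}.
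\end{equation}
Let $w=\varphi_v(x)$ and $y=\varphi_w^{-1}(v)$. Then $\varphi_w^{-1}\varphi_v$ is an isomorphism from $G_{vx}$ to $G_{wy}$, so $w$ is within distance $C\delta$ of $x$ or of $v$. Call the ordered pair $(v,x)$ \emph{straight} in the first case. By (A), for each $v$, at most $M$ pairs $(v,x)$ are not straight. If $v$ is solitary, then all of them are straight.

Suppose that \eqref{e:near} fails for $(v,x)$. Then $|w-v|\le C\delta$ and $|x-v|\ge\eps/2$. Let $U$ be the set of vertices that can be reached from $v$ by steps of length at most $C\delta$. It contains $w$ and has diameter at most $MC\delta$. The set $B(v,1-MC\delta)\setminus B(x)$ has volume $\Omega(\eps)$, so by (B) it contains a solitary vertex $z$ for which $(v,z)$ is straight. Then $\varphi_v(z)=z$. Since $zx$ is not an edge of $G$, the pair $zw$ is not an edge of $G'$. On the other hand, $z$ is adjacent in $G$ to all of $U$. As $z$ is solitary, $\varphi_z$ maps $U$ into $U$, and hence onto $U$. So $zw$ is an edge of $G'$. This contradiction proves \eqref{e:near}.

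Now let $z$ be any vertex, let $u$ be at graph distance at most $r-1$ from $z$, and let $w=\varphi_z(u)$. The map $\psi=\varphi_w^{-1}\varphi_z$ is an isomorphism from $G[N[u]]$ to $G[N[w]]$ taking $u$ to $w$. So $G_{ux}\cong G_{w\psi(x)}$ for every neighbour $x$ of $u$. Applying Proposition~\ref{p:lens} with a neighbour $x$ far from $w$ gives $|u-w|\le C\delta$. Applying it with an arbitrary neighbour then gives $|\psi(x)-x|\le3C\delta$. By \eqref{e:near}, the vertex $\varphi_z(x)=\varphi_w(\psi(x))$ is in the cluster of $\psi(x)$, which is the cluster of $x$. Every vertex of the $r$-ball of $z$ lies in $N[u]$ for some such $u$, so the lemma follows.
\end{proof}

\section{Proof of the $1$-statement}\label{s:one}
By Lemma~\ref{l:locate}, an assembly can only confuse vertices in the same cluster. We now describe the configurations in which this can matter.

For a cluster $W$, let $I(W)$ be the set of solitary vertices within distance $1/2$ of some vertex of $W$. The \emph{$W$-signature} of a vertex $u$ is $N[u]\cap I(W)$. A \emph{twist} between distinct clusters $U$ and $W$ consists of vertices $u,u'\in U$ and $w,w'\in W$ such that
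\begin{itemize}
\item $uw$ and $u'w'$ are edges of $G$, while $uw'$ and $u'w$ are not, and
\item $u$ and $u'$ have the same $W$-signature, and $w$ and $w'$ have the same $U$-signature.
\end{itemize}
The pairs $\{u,u'\}$ and $\{w,w'\}$ are the \emph{rungs} of the twist.

A \emph{contour} is a sequence of twists in which each twist contains a \emph{new} vertex, meaning one that is in no earlier twist, and each twist after the first meets a cluster that is met by an earlier twist. A twist in a contour has \emph{weight} $1$ if it has exactly one new vertex, and weight $2$ otherwise. The weight of a contour is the sum of the weights of its twists.

\begin{lemma}\label{l:contour}
If $\lambda/n^{1/\kappa}\to\infty$, then with high probability every contour has weight at most $4r-3$.
\end{lemma}
\begin{proof}
By passing to an initial segment, it suffices to rule out contours of weight $h\in\{4r-2,4r-1\}$. These have at most $16r$ vertices. By (A), we need only count those in which the vertices of any one cluster are within distance $M\eps$ of each other.

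Consider a twist, and put $a=u'-u$ and $b=w'-w$. We have
\[
(1-|u-w|^2)+(1-|u'-w'|^2)+(|u-w'|^2-1)+(|u'-w|^2-1)=2\ip{a}{b},
\]
and all four terms on the left are non-negative. So each of the four squared distances is within $2|a||b|$ of $1$. If both rungs have length at most $\ell=o(1)$, this gives the following bounds, along with their symmetric versions.
\begin{enumerate}[(a)]
\item Given $u$, the vertex $w$ lies in a set of volume $O(\ell^2)$.
\item Given $u$ and $w$, the vertex $u'$ lies in a set of volume $O(\ell^{d+1})$.
\item Given $u$ and $u'$, the vertex $w$ lies in a set of volume $O(\ell^3)$.
\end{enumerate}
For (c), subtract the conditions on $|w-u|^2$ and $|w-u'|^2$ to see that $\ip{w-u}{a/|a|}=O(\ell)$.

Let $\ell=m/\lambda$ with $1\le m\le2M\eps\lambda$. We ignore signatures for the moment, and bound the expected number of contours with all rungs of length at most $\ell$ by placing the twists in order. Each new vertex contributes $\lambda$ times the volume available to it. Apart from a factor $O(m^{d+1})$ for each vertex, the contributions are as follows.
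\begin{itemize}
\item The first twist contributes $n\lambda^{-1}\lambda^{-2d}=n\lambda^{-(d-1)}\lambda^{-(d+2)}$, by (a) and (b).
\item A twist with one new vertex contributes $\lambda^{-d}\le\lambda^{-(d+2)/2}$, by (b).
\item A twist with two new vertices contributes $\lambda^{-(d+2)}$ if they form a rung, by (c) and (b), and $\lambda^{-2d}\le\lambda^{-(d+2)}$ otherwise, by (b).
\item A later twist with three or four new vertices contributes at most $\lambda^{-(2d+1)}\le\lambda^{-(d+2)}$. If all four are new, then one of them is within distance $M\eps$ of an earlier vertex and contributes $O(\lambda\eps^d)=o(1)$.
\end{itemize}
Since $d-1+(d+2)h/2\ge\kappa$, the expected number is $O(n\lambda^{-\kappa}m^{16r(d+1)})$.

We now use the signatures. Condition on the vertices of the contour, and suppose that its longest rung $\{u,u'\}$ has length between $\ell/2$ and $\ell$. Let $w$ be a vertex of the opposite rung in the same twist. By Proposition~\ref{p:crescent}, the set $B(w,1/2)\cap(B(u)\triangle B(u'))$ has a subset $R$ of volume $\Theta(\ell)$, and $R$ must contain no solitary vertex. The probability that none of the remaining vertices falls in $R$ is $e^{-\Omega(m)}$. The probability that one of them falls in $R$ and is not solitary is $O((1+m)\lambda\eps^d)=O(\lambda^{-1/2})$.

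Summing over the powers of two $m\le2M\lambda^{2\eta}$, and using the trivial bound on this probability when $m=1$, we find that the expected number of contours in question is
\[
O\Bigl(n\lambda^{-\kappa}\sum_m m^{16r(d+1)}\bigl(e^{-\Omega(m)}+\lambda^{-1/2}\bigr)\Bigr)=O(n\lambda^{-\kappa})=o(1),
\]
by our choice of $\eta$.
\end{proof}

\begin{proof}[Proof of the $1$-statement in Theorem~\ref{main}]
Assume that (A)--(D) and the conclusions of Lemmas~\ref{l:locate} and~\ref{l:contour} hold, and fix an assembly $(G',(\varphi_z))$. We shall construct an isomorphism from $G$ to $G'$.

Say that a vertex is \emph{central for $z$} if its graph distance from $z$ in $G$ is at most $r-1$. If $u$ is central for $z$, then $\varphi_z$ maps $N[u]$ onto the closed neighbourhood of $\varphi_z(u)$ in $G'$. Each $\varphi_z$ preserves clusters, and so fixes solitary vertices. Taking $z=u$, we see that $G$ and $G'$ agree on all pairs that contain a solitary vertex, and that clusters are cliques in $G'$. In particular, signatures are the same in both graphs.

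\begin{claim}\label{c:agree}
Let $U$ and $W$ be distinct clusters, and let $u\in U$ lie in the $r$-ball of $z$.
\begin{enumerate}[\upshape(i)]
\item If $u$ or some vertex of $W$ is central for $z$, then $u$ and $\varphi_z(u)$ have the same $W$-signature.
\item If there is no twist between $U$ and $W$, then $G$ and $G'$ agree between $U$ and $W$. If in addition $u$ is central for $z$, then $u$ and $\varphi_z(u)$ have the same neighbours in $W$.
\end{enumerate}
\end{claim}
\begin{proof}
If $u$ is central, then $N[u]$ and $N[\varphi_z(u)]$ contain the same solitary vertices. If $w\in W$ is central, then $I(W)\subset N[w]$ lies in the $r$-ball of $z$ and is fixed pointwise. This proves (i).

For (ii), partition $U$ by $W$-signature and $W$ by $U$-signature. Let $u$ be central for $z$. By (i), the vertices $u$ and $\varphi_z(u)$ lie in the same part of $U$, and $\varphi_z$ keeps each neighbour of $u$ in $W$ within its part. So, for each part $D$ of $W$, the number of $G$-neighbours of $u$ in $D$ equals the number of $G'$-neighbours of $\varphi_z(u)$ in $D$.

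Taking $z=u$, and arguing similarly for the vertices of $W$, we see that $G$ and $G'$ have the same degrees between any part of $U$ and any part of $W$. An induced matching of size two between two parts would be a twist. Proposition~\ref{p:nested} therefore shows that $G$ and $G'$ agree there. It also shows that the neighbourhoods of $u$ and $\varphi_z(u)$ in $D$ are nested. As they have the same size, they are equal.
\end{proof}

Form a graph on the clusters by joining two of them if there is a twist between them. A \emph{block} is the union of the clusters in a component of this graph. Two vertices of a block $K$ are \emph{alike}, written $u\simeq u'$, if they are in the same cluster and have the same $G$-neighbours outside $K$. A permutation $\pi$ of $K$ is \emph{faithful at $u$} if $\pi(u)\simeq u$.

It suffices to find, for each block $K$, an isomorphism $G[K]\to G'[K]$ that is faithful at every vertex. Indeed, $G$ and $G'$ agree between distinct blocks by Claim~\ref{c:agree}, so the union of these maps is an isomorphism from $G$ to $G'$. Claim~\ref{c:agree} also supplies candidates: if $K$ lies in the $r$-ball of $z$, then $\varphi_z$ restricts to an isomorphism $G[K]\to G'[K]$ that is faithful at each vertex central for $z$.

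Fix a block $K$ consisting of $m$ clusters. If $m=1$, we take the identity, so suppose that $m\ge2$. Choosing twists along a spanning tree gives a contour of weight $2(m-1)$, so $m\le2r-1$. In particular, the proof is complete if $r=1$.

Let $F$ be the connected graph on the clusters of $K$ in which two clusters are joined if $G$ has an edge between them. Suppose that $F$ is not a path on $2r-1$ vertices. Then either $F$ has a spanning tree of diameter at most $2r-3$, or $F$ is a cycle of length $2r-1$. In the first case, $K$ lies in a ball of radius $r-3/2+o(1)$. In the second case, it lies in a ball of radius $(2r-1)/4+o(1)\le r-5/4+o(1)$, since a closed curve lies in a ball whose radius is a quarter of its length. By (B) and (D), there is a vertex $z$ for which all of $K$ is central, and $\varphi_z$ is the required map.

We may therefore assume that $F$ is a path $U_0,\dots,U_j$ with $j=2r-2\ge2$. Call a permutation of $K$ \emph{admissible} if it preserves each cluster and, for any two consecutive clusters $U$ and $W$ in either order, preserves the $W$-signatures of the vertices of $U$. Call a vertex of $K$ \emph{twisted} if it lies in a twist. An admissible automorphism of $G[K]$ maps twists to twists, and so permutes the twisted vertices.

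Choose a vertex $z$ within distance $1/100$ of the midpoint of a segment from $U_{r-2}$ to $U_{r-1}$. By (D), all of $K\setminus U_j$ is central for $z$, and $U_j$ lies in the $r$-ball of $z$. By Claim~\ref{c:agree}, the restriction of $\varphi_z$ is an admissible isomorphism $\alpha\colon G[K]\to G'[K]$ that is faithful outside $U_j$. In the same way, we obtain an admissible isomorphism $\beta$ that is faithful outside $U_0$. We shall splice these two maps together.

Let $\sigma=\alpha^{-1}\beta$, an admissible automorphism of $G[K]$. Say that two orbits of $\sigma$ are \emph{linked} if the bipartite graph between them is neither empty nor complete. Linked orbits $O$ and $O'$ lie in consecutive clusters, and they have the following two properties.
\begin{itemize}
\item The sizes $|O|$ and $|O'|$ are not coprime, for otherwise $\sigma$ would act transitively on $O\times O'$.
\item For each $p\in O$, there is a twist with one rung $\{p,\sigma(p)\}$ and the other rung in $O'$. Indeed, the neighbourhoods of $p$ and $\sigma(p)$ in $O'$ have the same size, and they differ because neither is $\sigma$-invariant.
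\end{itemize}

A \emph{strand} is the union of the orbits in a component of the graph of links. The map that agrees with $\sigma$ on some strands and with the identity on the rest is an automorphism of $G[K]$. Hence we may choose between $\alpha$ and $\beta$ separately on each strand, and the result is always an isomorphism $G[K]\to G'[K]$. We choose $\alpha$ on each strand that misses $U_j$, and $\beta$ on each remaining strand that misses $U_0$. These choices are faithful, so it remains to deal with strands that meet both $U_0$ and $U_j$.

\begin{claim}\label{c:strand}
If a strand meets both $U_0$ and $U_j$, then it consists of one orbit of size two in each cluster, and it contains every twisted vertex of $K$.
\end{claim}
\begin{proof}
Take a shortest path of linked orbits from $U_0$ to $U_j$. If it has $j'$ steps, then it gives a contour of weight $2j'$, so $j'\le j$. The path is therefore of the form $O_0,\dots,O_j$ with $O_i\subset U_i$. All its vertices are twisted, and $|O_i|\ge2$ for each $i$.

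For $1\le i\le j$, choose any twist $T_i\subset O_{i-1}\cup O_i$. Then $T_1,\dots,T_j$ is a contour of weight $4r-4$. At most one twisted vertex of $K$ lies outside $T_1\cup\dots\cup T_j$, since otherwise we could add one or two twists and reach weight at least $4r-2$.

It follows that $O_0$ and $O_j$ cannot both have more than two vertices, so by symmetry we may assume that $|O_0|=2$. Suppose that some orbit on the path has more than two vertices, and let $O_i$ be the first. Then $|O_i|$ is even, so it is at least $4$. For $p\in O_i$, we may choose $T_i$, and also $T_{i+1}$ if $i<j$, to have $\{p,\sigma(p)\}$ as a rung. This leaves two vertices of $O_i$ uncovered, which is impossible. So every $O_i$ has size two.

Suppose finally that some twisted vertex $x\in K$ lies outside $O_0\cup\dots\cup O_j$. It is the only such vertex, so $\sigma(x)=x$. In a twist containing $x$, the rung that does not contain $x$ must be some $O_i$, and $x$ is adjacent to exactly one vertex of this rung. This is impossible, as $\sigma$ fixes $x$ and exchanges the two vertices of $O_i$. Since all vertices of linked orbits are twisted, the claim follows.
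\end{proof}

Let $P$ be a strand as in Claim~\ref{c:strand}; there is at most one. Label its orbits $\{u_i,u_i'\}\subset U_i$ so that $u_0u_1\dots u_j$ and $u_0'u_1'\dots u_j'$ are paths in $G$. Every $u_i$ is central for $u_{r-1}$, and clusters are cliques, so $K$ lies in the $r$-ball of $u_{r-1}$. By Claim~\ref{c:agree}, the restriction $\gamma$ of $\varphi_{u_{r-1}}$ to $K$ is an admissible isomorphism that is faithful at both $u_0$ and $u_j$.

The automorphism $\alpha^{-1}\gamma$ is admissible, so it preserves $P$, the set of twisted vertices. It therefore either fixes the two paths or exchanges them. In other words, $\gamma$ agrees on $P$ with $\alpha$ or with $\beta$. Suppose that it agrees with $\alpha$. Then $\alpha$ is faithful at $u_j$. Since $\beta=\alpha\sigma$ is faithful on $U_j$, we have
\[
u_j'\simeq\beta(u_j')=\alpha(u_j)\simeq u_j\simeq\beta(u_j)=\alpha(u_j').
\]
So $\alpha$ is faithful at $u_j'$ too, and hence on all of $P$. By symmetry, if $\gamma$ agrees with $\beta$ on $P$, then $\beta$ is faithful on all of $P$. In either case we have a faithful choice on the last strand, and the theorem is proved.
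\end{proof}

\section{Conclusion}\label{s:conc}
Theorem~\ref{main} gives the order of the threshold, but we have not determined the limiting probability when $\lambda$ is a constant multiple of $n^{1/\kappa}$. To prove Conjecture~\ref{conj}, one would need to decide exactly which contours of weight $4r-2$ give rise to a false assembly, and then to establish a Poisson limit for their number.

Our arguments also need $r$ to be fixed. Since the $1$-statement rests on templates of bounded size, it does not reach subpolynomial degrees, where the radius must grow. The form of $\kappa$ suggests the following question.

\begin{problem}
Suppose that $\lambda=n^{o(1)}$ and that $\lambda$ is at least a large power of $\log n$. Is the least $r$ for which $G_d(n,\lambda)$ is $r$-reconstructible asymptotic to $\log n/((2d+4)\log\lambda)$ with high probability?
\end{problem}

Finally, the exponent $\kappa$ depends on the curvature of the Euclidean sphere, through the second-order identity in the proof of Lemma~\ref{l:contour}. It would be interesting to find the threshold for other norms, and in particular for the $\ell_\infty$ norm, whose unit sphere has flat faces.

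\begin{thebibliography}{99}
\bibitem{AC} K.~Adhikari and S.~Chakraborty, \emph{Shotgun assembly of random geometric graphs}, arXiv:2202.02968.
\bibitem{BBN} P.~Balister, B.~Bollob\'as and B.~Narayanan, \emph{Reconstructing random jigsaws}, arXiv preprint (2017).
\bibitem{bollobas} B.~Bollob\'as, \emph{Almost every graph has reconstruction number three}, J. Graph Theory \textbf{14} (1990), 1--4.
\bibitem{BFM} C.~Bordenave, U.~Feige and E.~Mossel, \emph{Shotgun assembly of random jigsaw puzzles}, Random Structures Algorithms \textbf{56} (2020), 998--1015.
\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.
\bibitem{chen} Y.~Chen, \emph{The second reconstruction transition for random graphs from 2-neighborhoods}, arXiv:2611.07890.
\bibitem{DJM} J.~Ding, Y.~Jiang and H.~Ma, \emph{Shotgun threshold for sparse Erd\H{o}s--R\'enyi graphs}, arXiv:2208.09876.
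\bibitem{GM} J.~Gaudio and E.~Mossel, \emph{Shotgun assembly of Erd\H{o}s--R\'enyi random graphs}, arXiv:2010.14661.
\bibitem{HT} H.~Huang and K.~Tikhomirov, \emph{Shotgun assembly of unlabeled Erd\H{o}s--R\'enyi graphs}, arXiv:2108.09636.
\bibitem{JKRS} T.~Johnston, G.~Kronenberg, A.~Roberts and A.~Scott, \emph{Shotgun assembly of random graphs}, arXiv:2211.14218.
\bibitem{kelly} P.~J.~Kelly, \emph{A congruence theorem for trees}, Pacific J. Math. \textbf{7} (1957), 961--968.
\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2017.
\bibitem{MR} E.~Mossel and N.~Ross, \emph{Shotgun assembly of labeled graphs}, IEEE Trans. Network Sci. Eng. \textbf{6} (2019), 145--157.
\bibitem{MS} E.~Mossel and N.~Sun, \emph{Shotgun assembly of random regular graphs}, arXiv:1512.08473.
\bibitem{penrose} M.~Penrose, \emph{Random geometric graphs}, Oxford University Press, 2003.
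\bibitem{ulam} S.~M.~Ulam, \emph{A collection of mathematical problems}, Interscience, 1960.
\end{thebibliography}

\end{document}
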